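\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Cont}{{\mathcal C}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Kk}{{\EuScript K}}
\newcommand{\Bb}{{\EuScript B}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Hh}{{\EuScript H}}
\newcommand{\Rr}{{\EuScript R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\x}{{\tt x}}
\newcommand{\veps}{\varepsilon}

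\begin{document}

\title[Parametrizations of semialgebraic sets by convex sets]{Bijective polynomial and Nash parametrizations\\ of semialgebraic sets by convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our first main result states that a bounded semialgebraic set $\Ss\subset\R^d$ with non-empty interior is the image of a convex semialgebraic set under a \emph{bijective polynomial map} if and only if its interior is connected and dense in $\Ss$. The second one is a Riemann mapping theorem: if a bounded open semialgebraic subset of $\R^d$ is semialgebraically homeomorphic to $\R^d$, then a polynomial map sends the interior of a strictly convex body diffeomorphically onto it. In arbitrary codimension we characterize the semialgebraic sets of dimension $\geq2$ that are bijective Nash images of convex sets. The polynomial statements rest on the fact that every generically submersive Nash map on a convex body becomes polynomial after one global Nash change of coordinates close to the identity.

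We derive two applications: (1) Proper generically injective uniformization by convex sets of all semialgebraic sets connected by analytic paths, and (2) Convex models for connected Nash manifolds with corners.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A basic way of studying a semialgebraic set is to present it as the image of a simple model. Two kinds of presentations are known.

In the first kind the model is as simple as possible and injectivity is given up. This is the setting of: (1) Gamboa's problem on polynomial and regular images of $\R^d$, see \cite{fg}, (2) Polynomial images of closed balls \cite{fu}, and (3) The characterization of the Nash images of $\R^d$ and of the closed ball by connectedness by analytic paths \cite{fe,cf1}.

In the second kind the map is generically injective, but the model may be as complicated topologically as the set itself. The main example is the uniformization by Nash manifolds with corners due to Carbone and Fernando \cite{cf2}. In \cite{cf3} they fold and double such manifolds to reach simpler models, at the cost of generic injectivity.

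We prove that one can have both a simple model and an injective map. The model can be taken to be convex, and then the map can be taken to be \emph{bijective} unless an evident obstruction is present. For bounded sets with non-empty interior the map is moreover polynomial.

\subsection{Semialgebraic setting}
Our general references are \cite{bcr,sh1}, and $d\geq1$ throughout. A \emph{Nash manifold} is a semialgebraic smooth submanifold of some $\R^n$. A map on a semialgebraic set $\Ss\subset\R^n$ is \emph{Nash} if it extends to a smooth semialgebraic map on an open semialgebraic neighborhood of $\Ss$. It is \emph{regular} if its components are quotients of polynomials whose denominators have no zeros in $\Ss$. We write $\PP^n$ for the real projective space, which contains $\R^n$ and is itself a compact real algebraic set. A $d$-dimensional real algebraic set is \emph{rational} if it is irreducible and birational over $\R$ to $\R^d$. The set $\Ss$ is \emph{connected by analytic paths} if any two of its points are the ends of an analytic path $[0,1]\to\Ss$.

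A \emph{convex body} is a compact convex subset of $\R^d$ with non-empty interior. We call a compact connected set $\Kk\subset\R^d$ with non-empty interior a \emph{strongly convex body} if near each boundary point it has the form $\{c_1\leq0,\ldots,c_k\leq0\}$, where the $c_i$ are smooth functions with positive definite Hessians. Such a set is strictly convex (Lemma \ref{round}) and it may have corners.

\subsection{Parametrizations by convex sets}
We begin with sets of full dimension.

\begin{thm}[Bijective polynomial images of convex sets]\label{main1}
Let $\Ss\subset\R^d$ be a semialgebraic set with non-empty interior. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Int(\Ss)$ is connected and dense in $\Ss$.
\item[(ii)] There is a continuous semialgebraic bijection from a convex semialgebraic subset of $\R^d$ onto $\Ss$.
\item[(iii)] There are a bounded convex semialgebraic set $\Cc\subset\R^d$ and a regular bijection $f:\Cc\to\Ss$.
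\end{itemize}
If $\Ss$ is bounded, the map $f$ in {\rm(iii)} can be chosen polynomial.
\end{thm}

Thus, neither the topology of $\Ss$ nor the singularities of its boundary play any role. The set $\Cc$ consists of the interior of a strongly convex body together with part of its boundary, and $f^{-1}$ is usually discontinuous. For open sets, continuity of $f^{-1}$ can be achieved whenever the semialgebraic topology allows it.

\begin{thm}[Polynomial Riemann mapping theorem]\label{main2}
Let $U\subset\R^d$ be an open semialgebraic set that is semialgebraically homeomorphic to $\R^d$. Then there are a semialgebraic strongly convex body $\Kk\subset\R^d$ and a regular map $f:\Int(\Kk)\to U$ that is a diffeomorphism. If $U$ is bounded, $f$ can be chosen polynomial, and then $f(\Kk)=\cl(U)$.
\end{thm}

For $d=2$ this covers all simply connected semialgebraic domains (Remark \ref{plane}). The next result is the injective counterpart of the main theorem of \cite{fe}.

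\begin{thm}[Bijective Nash images of convex sets]\label{main3}
Let $\Ss\subset\R^m$ be a semialgebraic set of dimension $d\geq2$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] There are a convex semialgebraic set $\Cc\subset\R^d$ and a Nash bijection $f:\Cc\to\Ss$.
\item[(ii)] $\Ss\setminus\Tt$ is connected by analytic paths for each (possibly empty) semialgebraic set $\Tt$ of dimension $\leq d-2$.
\end{itemize}
In this case $\Cc$ can be chosen bounded, and $f$ can be chosen regular if the Zariski closure of $\Ss$ is rational.
\end{thm}

\subsection{Polynomial forms of Nash maps}
We first construct Nash parametrizations. These are singular along the boundary, so an ordinary polynomial approximation destroys both the image and the injectivity. We change the coordinates of the source instead.

\begin{thm}[Polynomial forms of Nash maps]\label{poly}
Let $\Kk\subset\R^d$ be a semialgebraic convex body and $r\geq1$. Let $F$ be a Nash map from $\Kk$ to $\R^m$ or to $\PP^m$ that has rank $m$ at some point. Then there are Nash embeddings $\varphi:\Kk\to\R^d$, arbitrarily $\Cont^r$ close to the inclusion, such that:
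\begin{itemize}
\item[(i)] If the target is $\R^m$, then $F=P\circ\varphi$ for a polynomial map $P:\R^d\to\R^m$.
\item[(ii)] If the target is $\PP^m$, then $F=[P]\circ\varphi$ for a polynomial map $P:\R^d\to\R^{m+1}$ without zeros in $\varphi(\Kk)$.
\end{itemize}
\end{thm}

Nothing is assumed about the singularities of $F$. Earlier algebraization results for functions and for germs of sets can be found in \cite{sh3,bk}. Our proof combines three known techniques:
\begin{itemize}
\item the shifting of complex points of Akbulut and King \cite{ak}, recently exploited by Banecki \cite{ba};
\item the shears of Gromov and Winkelmann \cite{gr,wi};
\item Tougeron's implicit function theorem \cite{to}.
\end{itemize}

\subsection{Applications}

\subsubsection{Convex uniformization}
The (quasi-)manifolds with corners of \cite{cf2} can be replaced by convex sets. No closedness assumption is needed.

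\begin{thm}[Convex uniformization]\label{unif}
A $d$-dimensional semialgebraic set $\Ss\subset\R^m$ is connected by analytic paths if and only if there are:
\begin{itemize}
\item[(i)] A bounded convex semialgebraic set $\Cc\subset\R^d$.
\item[(ii)] A proper surjective Nash map $f:\Cc\to\Ss$.
\item[(iii)] A closed semialgebraic subset $\Rr$ of $\Ss$ of dimension $<d$ such that $f$ restricts to a Nash diffeomorphism $\Cc\setminus f^{-1}(\Rr)\to\Ss\setminus\Rr$ between Nash manifolds.
\end{itemize}
The map $f$ can be chosen regular if the Zariski closure of $\Ss$ is rational, and polynomial if $\Ss$ is bounded and $m=d$.
\end{thm}

\subsubsection{Convex models of Nash manifolds}
For manifolds the only obstruction to a bijective parametrization is disconnectedness.

\begin{cor}[Convex models]\label{models}
Every connected Nash manifold, with or without corners, is the image of a bounded convex semialgebraic set under a Nash bijection.
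\end{cor}

\subsection{Structure of the article}
Section \ref{s2} gathers the facts we need on convex bodies, cells and compactifications. In Section \ref{s3} we compactify a Nash cell by a strongly convex body so that a given bounded Nash map extends to the boundary. Section \ref{s4}, which is independent of the two preceding ones, contains the proof of Theorem \ref{poly}. The remaining statements are proved in Section \ref{s5}, where we also discuss their sharpness.

\section{Preliminaries}\label{s2}

A smooth map on a compact set is the restriction of a smooth map defined near it, and $\Cont^r$ closeness refers to the derivatives at the points of the compact set. An \emph{embedding} of such a set is an embedding of a neighborhood. We use Weierstrass approximation in the $\Cont^r$ topology without further mention. We also use the following form of the Artin--Mazur theorem.

\begin{thm}[{\cite[Thm.8.4.4]{bcr}}]\label{am}
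Let $M\subset\R^k$ be a connected $d$-dimensional Nash manifold and $g:M\to\R^n$ a Nash map. There are a non-singular irreducible real algebraic set $Y$ of dimension $d$ and a Nash diffeomorphism $\sigma$ from $M$ onto an open subset of $Y$ such that $\sigma^{-1}$ and $g\circ\sigma^{-1}$ are restrictions of polynomial maps.
\end{thm}

\subsection{Strongly convex bodies}

\begin{lem}\label{round}
Let $\Kk\subset\R^d$ be a strongly convex body.
\begin{itemize}
\item[(i)] Every set $\Cc$ with $\Int(\Kk)\subset\Cc\subset\Kk$ is convex.
\item[(ii)] If a smooth map $\varphi:\Kk\to\R^d$ is sufficiently $\Cont^2$ close to the inclusion, then $\varphi$ is an embedding and $\varphi(\Kk)$ is a strongly convex body.
\end{itemize}
\end{lem}
\begin{proof}
(i) The set $\Kk$ is closed, connected and locally convex, so it is convex by Tietze's theorem \cite{va}. Suppose that $p\in\partial\Kk$ lies in an open segment contained in $\Kk$. The local equations $c_i$ at $p$ are strictly convex and $\leq0$ along the segment. Hence $c_i(p)<0$ for all $i$, that is, $p\in\Int(\Kk)$, a contradiction. So the open segment between two distinct points of $\Kk$ lies in $\Int(\Kk)$.

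(ii) By convexity $\varphi$ is an injective immersion on $\Kk$, so it is an embedding. Cover $\partial\Kk$ by finitely many compact sets, each inside the domain of a system of local equations $c_i$. For $p$ in such a set the Hessian of $c_i\circ\varphi^{-1}$ at $\varphi(p)$ is uniformly close to the Hessian of $c_i$ at $p$, so it is positive definite.
\end{proof}

\subsection{Nash cells}
A \emph{Nash cell} is a Nash manifold that is semialgebraically homeomorphic to $\R^d$.

\begin{lem}[Dense cells]\label{dense}
Every connected $d$-dimensional Nash manifold $M$ has a dense open subset that is a Nash cell.
\end{lem}
\begin{proof}
Assume that $M$ is bounded and triangulate $\cl(M)$ compatibly with $M$. Each open $(d-1)$-simplex of $M$ is a face of exactly two $d$-simplices. The resulting dual graph is connected, because a closed semialgebraic set of codimension $\geq2$ does not disconnect $M$. Choose a spanning tree. Let $U$ be the union of the open $d$-simplices and of the open $(d-1)$-simplices that correspond to the edges of the tree. It is open and dense in $M$.

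Glue disjoint copies of the closed $d$-simplices along the facets given by the tree. This can be done by attaching one simplex at a time along a single facet. The result is therefore a PL ball, and all its simplices of dimension $\leq d-2$ lie in its boundary. The natural map from the interior of this ball to $U$ is a semialgebraic homeomorphism.
\end{proof}

To recognize smooth balls we need three results:
\begin{itemize}
\item[(a)] A continuous semialgebraic function on a compact semialgebraic set is affine on the simplices of some semialgebraic triangulation \cite[Ch.II]{sh2}.
\item[(b)] Semialgebraically homeomorphic compact polyhedra are PL homeomorphic \cite{sy}.
\item[(c)] A compact smooth manifold with boundary that has a smooth (Whitehead) triangulation by a PL ball is diffeomorphic to the closed ball \cite{mu1,hm}.
\end{itemize}

\begin{lem}\label{ball}
Let $U$ be a Nash cell and $\rho:U\to(0,+\infty)$ a Nash function such that the sets $\Hh_\veps:=\{\rho\geq\veps\}$ are compact for $\veps>0$. If $\veps$ is small enough, $\Hh_\veps$ is diffeomorphic to the closed unit ball.
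\end{lem}
\begin{proof}
Identify $U$ semialgebraically with a sphere minus a point $\infty$, and extend $\rho$ continuously by $\rho(\infty)=0$. Triangulate $\rho$ by (a). The complex is a PL sphere by (b), and $\infty$ is a vertex. For small $\veps$ the set $\{\rho\leq\veps\}$ is a cone neighborhood of $\infty$, hence a PL ball. By Newman's theorem \cite[Cor.3.13]{rs} the closure of its complement is a PL ball too. Thus, $\Hh_\veps$ is semialgebraically homeomorphic to a PL ball.

As $\rho$ has finitely many critical values, we may assume that $\veps$ is a regular value. Consider the Nash double
$$
D:=\{(x,t)\in U\times\R:\ t^2=\rho(x)-\veps\}
$$
and its half $D_+:=D\cap\{t\geq0\}$. This half is semialgebraically homeomorphic to $\Hh_\veps$, and also diffeomorphic to it (use a collar).

Take a smooth triangulation of $D_+$. Replace it by the secant map of a fine subdivision and compose the latter with the nearest point retraction onto $D$. This retraction is Nash, and by symmetry it preserves $\{t\geq0\}$ and $\{t=0\}$. We obtain a semialgebraic $\Cont^1$ approximation of the triangulation that has values in $D_+$ and sends the boundary into $\partial D_+$. It is again a smooth triangulation of $D_+$, see \cite[\S\S8--10]{mu2}. Its domain is a PL ball by (b), and (c) applies.
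\end{proof}

\subsection{Compactifications with corners}
The next lemma is a variant with corners of Shiota's compactification \cite[Thm.VI.2.1]{sh1}.

\begin{lem}\label{comp}
Let $U$ be a connected non-compact Nash manifold and $g:U\to\R^n$ a bounded Nash map. Up to a Nash diffeomorphism, $U$ is an open subset of a compact Nash manifold $N$ that carries Nash functions $h_1,\ldots,h_\ell$ such that:
\begin{itemize}
\item[(i)] At each point of $N$ the differentials of those $h_i$ that vanish there are linearly independent.
\item[(ii)] $U$ is a connected component of $\{h_1>0,\ldots,h_\ell>0\}$.
\item[(iii)] $g$ extends to a Nash map on the closure $\Qq$ of $U$ in $N$.
\end{itemize}
\end{lem}
\begin{proof}
By Mostowski's trick \cite[Prop.2.1]{cf3} we may assume that $U$ is closed in its ambient affine space. The set $\sigma(U)$ of Theorem \ref{am} is then open and closed in $Y$. So we may assume that $U$ is a connected component of $Y$ and that $g$ is polynomial.

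By Hironaka's theorems \cite{hi} we can write $Y=X\setminus(Z_1\cup\cdots\cup Z_\ell)$, where $X$ is a compact non-singular real algebraic set, the $Z_i$ are non-singular hypersurfaces with normal crossings, and $g$ extends to a regular map $X\to\PP^n$. As $g|_U$ is bounded, this extension has values in $\R^n$ near the closure of $U$.

Let the components of $G_i:X\to\R^{n_i}$ generate the ideal of $Z_i$. Near a point of $Z_i$ we have $G_i=t_iw_i$, where $t_i$ is a local coordinate and $w_i$ is a Nash map without zeros. Hence the lines $\R G_i(x)$ extend across $Z_i$ to a Nash field of lines $L_i(x)$. Define
$$
N:=\{(x,\nu_1,\ldots,\nu_\ell):\ x\in X,\ \nu_i\in L_i(x),\ \|\nu_i\|=1\},\qquad h_i:=\langle G_i(x),\nu_i\rangle.
$$
The projection $N\to X$ is a finite Nash covering, and locally $h_i=\pm t_i\|w_i\|$. It maps $\{h_1>0,\ldots,h_\ell>0\}$ diffeomorphically onto $Y$. The three assertions follow.
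\end{proof}

\section{Convex compactifications of Nash cells}\label{s3}

When $U$ is a Nash cell, the manifold with corners $\Qq$ of Lemma \ref{comp} is a ball with a collar of variable width attached. Its faces can be very complicated. However, if the collar is made thin, all the facets become $\Cont^2$ close to pieces of a round sphere.

\begin{thm}[Convex compactification]\label{cara}
Let $U$ be a $d$-dimensional Nash cell and $g:U\to\R^n$ a bounded Nash map. There are a semialgebraic strongly convex body $\Kk\subset\R^d$ and a Nash diffeomorphism $h:\Int(\Kk)\to U$ such that $g\circ h$ extends to a Nash map on $\Kk$.
\end{thm}
\begin{proof}
Take $N$, $h_i$ and $\Qq$ from Lemma \ref{comp}. Near each of its points $\Qq$ coincides with $\{h_1\geq0,\ldots,h_\ell\geq0\}$, and its interior is $U$. Put $\rho:=h_1\cdots h_\ell$.

\noindent{\sc Step 1.} \emph{A collar of variable width.}
By Lemma \ref{comp}(i) and a partition of unity, there is a smooth vector field $w$ on $N$ with $w(h_i)<0$ on $\{h_i=0\}$ for each $i$. Let $\Phi_t$ be its flow. On $U$ the function $w(\rho)/\rho=\sum_iw(h_i)/h_i$ tends to $-\infty$ as $\rho\to0$. By Lemma \ref{ball} we can fix $\veps>0$ such that:
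\begin{itemize}
\item $w(\rho)\leq-\rho$ on $U\cap\{\rho\leq\veps\}$.
\item There is a diffeomorphism $\theta$ from $\Hh:=U\cap\{\rho\geq\veps\}$ onto the closed unit ball.
\end{itemize}

A trajectory through a point of $\partial\Qq$ lies in $U$ just before that point and outside $\Qq$ just after it. Each forward trajectory that starts at $x\in\partial\Hh$ reaches $\partial\Qq$ at a first time $\tau(x)<+\infty$. Otherwise its $\omega$-limit set would be a non-empty invariant subset of $\partial\Qq$, which is impossible. Conversely, the backward trajectory of each point of $\Qq\cap\{\rho\leq\veps\}$ stays in $\Qq$ until it reaches $\partial\Hh$, because $\rho$ grows at least exponentially along it. Therefore
$$
\{(x,t)\in\partial\Hh\times\R:\ 0\leq t\leq\tau(x)\}\to\Qq\cap\{\rho\leq\veps\},\quad(x,t)\mapsto\Phi_t(x)
$$
is a bijection. It is a local diffeomorphism, since $w$ is transversal to $\partial\Hh$.

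Let $x_0\in\partial\Hh$, and let $I$ be the set of indices $i$ such that $h_i$ vanishes at $\Phi_{\tau(x_0)}(x_0)$. By the implicit function theorem, near $x_0$ we have $\tau=\min_{i\in I}\tau_i$, where the smooth function $\tau_i$ is defined by $h_i(\Phi_{\tau_i(x)}(x))=0$ and $\tau_i(x_0)=\tau(x_0)$.

\noindent{\sc Step 2.} \emph{A smooth convex model.}
For $\delta>0$ define
$$
\Psi(\Phi_t(x)):=e^{\delta t}\theta(x)\qquad\text{for $x\in\partial\Hh$ and $0\leq t\leq\tau(x)$.}
$$
By the uniqueness of collars there is a diffeomorphism from $\Hh$ onto the closed unit ball that is given by the same formula for small $t\leq0$. Together they define a smooth embedding $\Psi:\Qq\to\R^d$. Near a boundary point its image $\Kk_0$ is described by the inequalities
$$
c_i(y):=\|y\|^2-\exp\big(2\delta\,\tau_i(\theta^{-1}(y/\|y\|))\big)\leq0\qquad(i\in I).
$$
Cover $\partial\Hh$ by finitely many compact sets near each of which $\tau$ is a minimum as in Step 1. This cover does not depend on $\delta$. Over each of its members, and for $1\leq\|y\|\leq2$, the Hessian of $c_i$ tends uniformly to twice the identity as $\delta\to0$. Hence $\Kk_0$ is a strongly convex body if $\delta$ is small.

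\noindent{\sc Step 3.} \emph{A Nash convex model.}
Let $\Psi':N\to\R^d$ be a polynomial map that is $\Cont^2$ close to $\Psi$ on $\Qq$. By Lemma \ref{round}(ii) applied to $\Psi'\circ\Psi^{-1}$, the map $\Psi'$ is a Nash embedding of $\Qq$ and $\Kk:=\Psi'(\Qq)$ is a strongly convex body. The inverse $\Kk\to\Qq$ is Nash, and its restriction $h$ to $\Int(\Kk)$ has the stated properties.
\end{proof}

\begin{remark}\label{plane}
The hypothesis on $U$ was used only to know that $U$ is connected and non-compact and that $\Hh$ is a ball. If $U\subset\R^2$ is any simply connected semialgebraic domain, then $\Hh$ is a compact surface with boundary that is a deformation retract of $U$, so it is a disc. Thus, the proof applies, and it shows that $U$ is a Nash cell.
\end{remark}

\section{Polynomial forms of Nash maps}\label{s4}

We first make a Nash map polynomial modulo an arbitrary non-zero Nash function $J$, with a small remainder (Proposition \ref{mod}). When $J$ is the square of a Jacobian minor, the remainder can then be absorbed by a change of coordinates. All polynomials have real coefficients unless the contrary is said.

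\subsection{Moving a complex hypersurface away from a convex body}
Let $\Bb\subset\R^d$ be a semialgebraic convex body and $\Omega$ an open convex semialgebraic neighborhood of $\Bb$. Let $Y\subset\R^n$ be a non-singular irreducible algebraic set of dimension $d$, let $Y_\C\subset\C^n$ be its complexification, and let $\sigma:\Omega\to Y$ be an open Nash embedding. Fix a polynomial $\widehat J$ that does not vanish identically on $Y$ and put $E:=Y_\C\cap\{\widehat J=0\}$.

The method of the next proof comes from \cite{ak}, see also \cite{ba}. In our situation $E$ has codimension one, it has arbitrary singularities, and its real part may cross the boundary of $\sigma(\Bb)$.

\begin{lem}\label{push}
There is a polynomial map $\phi:Y_\C\to\C^d$ such that:
\begin{itemize}
\item[(i)] $\phi|_E$ is a finite morphism.
\item[(ii)] $\alpha:=\phi\circ\sigma$ is an embedding of $\Bb$.
\item[(iii)] $E\cap\phi^{-1}(\alpha(\Bb))\subset\sigma(\Bb)$.
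\end{itemize}
\end{lem}
\begin{proof}
Write $D:=[0,1]^{d-1}$ and $J:=\widehat J\circ\sigma$.

\noindent{\sc Step 1.} \emph{A box whose bottom misses $E$.}
There is a smooth embedding $e:D\times[0,1]\to\Omega$ such that $\Bb\subset e((0,1)^d)$ and $J\circ e$ has no zeros on $D\times\{0\}$. Indeed, as $\{J\neq0\}$ is dense, we can identify $\Omega$ diffeomorphically with $\R^d$ so that $J(0)\neq0$ and $\Bb\subset\{x_d>0\}$. Now take
$$
e(b,z):=(\delta+Lz)\cdot\big(L(2b_1-1),\ldots,L(2b_{d-1}-1),1\big),
$$
with $L$ large and then $\delta>0$ small.

Approximate $(\sigma\circ e)^{-1}$ by a polynomial map $(u,v):Y_\C\to\C^{d-1}\times\C$. Add the components of $u$ to the coordinates of the ambient space of $Y$, so that $u$ becomes a linear projection. As $\dim(E)\leq d-1$, a small generic real perturbation of this projection makes $u|_E$ finite.

If the approximations are close enough, $(u,v)$ has a Nash section $s$ near $D\times[0,1]$ that is close to $\sigma\circ e$. In particular, $\sigma(\Bb)\subset s((0,1)^d)$ and $s(D\times\{0\})\cap E=\varnothing$. The section $s$ extends to a biholomorphism from a complex neighborhood of $D\times[0,1]$ onto an open subset of $Y_\C$, and it commutes with conjugation. For $k=1,2$ put
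$$
\Delta_k:=\{z\in\C:\ -k\eta\leq\re z\leq1+k\eta,\ |\im z|\leq k\eta\}.
$$
We choose $\eta>0$ so small that $s$ is defined near $D\times\Delta_2$ and
\begin{equation}\label{bottom}
\re z>0\quad\text{whenever $(b,z)\in D\times\Delta_2$ and $s(b,z)\in E$.}
\end{equation}

\noindent{\sc Step 2.} \emph{The shifting function.}
The sets $T:=E\cap u^{-1}(D)$ and $T':=T\setminus s(D\times\Int(\Delta_2))$ are compact and invariant under conjugation. Choose $C>0$ with $|v|<C-1$ on $T$, and $0<\veps<\eta$ with $\sigma(\Bb)\subset s(D\times[\veps,1-\veps])$. We claim: \emph{there is a polynomial $\psi$ such that}
\begin{itemize}
\item[(1)] $|\psi\circ s|<\veps$ and $|\partial(\psi\circ s)/\partial z|<\frac12$ on $D\times\Delta_1$,
\item[(2)] $\re\psi>-\eta$ and $|\im\psi|<\eta$ on $T$,
\item[(3)] $\re\psi>C$ on $T'$.
\end{itemize}

We first work over one point $b\in D$. Let $T_b:=T\cap u^{-1}(b)$, which is finite, and let $a\in T_b\setminus s(\{b\}\times\Delta_1)$. There are complex polynomials $g_k$ with $g_k(a)=1$ such that $g_k(s(b,\cdot))\to0$ uniformly near $\Delta_1$:
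\begin{itemize}
\item If $v(a)\notin\Delta_1$, take a closed disc, with center $c$, that contains $\Delta_1$ in its interior and misses $v(a)$. Put $g_k:=((v-c)/(v(a)-c))^k$.
\item If $v(a)\in\Delta_1$, the point $a':=s(b,v(a))$ differs from $a$. Take a polynomial $G$ with $G(a)\neq G(a')$. By Runge's theorem there are complex polynomials $G_k(z)$ that converge to $G(s(b,z))$ uniformly on $\Delta_2$. Put
$$
g_k:=\frac{G-G_k\circ v}{G(a)-G_k(v(a))}.
$$
The denominator tends to $G(a)-G(a')\neq0$.
\end{itemize}
After multiplication by a fixed complex polynomial, the $g_k$ also vanish on $T_b\setminus\{a\}$. Add these polynomials over all the points $a$, for one large $k$, and multiply the sum by $C+1$. By Cauchy's estimates the result satisfies (1)--(3) over $b$.

The conditions are convex and invariant under conjugation. So, on taking the real parts of the coefficients, we get a real polynomial $\psi_b$ that satisfies them over $b$. By compactness $\psi_b$ satisfies them over a neighborhood of $b$ in $D$. Cover $D$ by finitely many such neighborhoods and take a subordinate partition of unity $\{\theta_j\}$. By convexity $\sum_j(\theta_j\circ u)\psi_{b_j}$ satisfies (1)--(3). Since (1) involves no derivatives with respect to $b$, this remains true when the $\theta_j$ are replaced by uniformly close polynomials. The claim is proved.

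\noindent{\sc Step 3.} \emph{Conclusion.}
Define $\phi:=(u,v+\psi)$. It is finite on $E$ because $u$ is. By (1), for each $b\in D$ the function
$$
\kappa_b(z):=z+\psi(s(b,z))
$$
is injective on the convex set $\Delta_1$ and has non-zero derivative there. Hence $\phi$ is injective on $s(D\times\Delta_1)$, assertion (ii) holds, and $\alpha(\Bb)\subset D\times[0,1]$.

Let $a\in E$ satisfy $\phi(a)\in\alpha(\Bb)$. Then $a\in T$ and $v(a)+\psi(a)\in[0,1]$. By (3) we have $a\notin T'$, so $a=s(b,z)$ with $(b,z)\in D\times\Delta_2$. If $z\notin\Delta_1$, then \eqref{bottom} leaves only the cases $\re z>1+\eta$ and $|\im z|>\eta$. In both of them (2) gives $z+\psi(a)\notin[0,1]$, a contradiction. Thus, $a\in s(D\times\Delta_1)$. This set contains $\sigma(\Bb)$ and $\phi$ is injective on it, so $a\in\sigma(\Bb)$.
\end{proof}

\subsection{Polynomial maps that omit a set of codimension two}
The following lemma will remove denominators. It is a real version of a standard argument of Oka theory \cite{gr,wi,fo}.

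\begin{lem}\label{omit}
Let $W\subset\C^d$ be an algebraic set defined over $\R$ of codimension $\geq2$. Let $\Bb\subset\R^d$ be a convex body and $\alpha:\Bb\to\R^d\setminus W$ a smooth map. Then $\alpha$ is a $\Cont^r$ limit of polynomial maps $\iota:\R^d\to\R^d$ such that $\iota(\C^d)\cap W=\varnothing$.
\end{lem}
\begin{proof}
Let $x\in\R^d\setminus W$. For generic $v\in\R^d$ the complex projective line through $x$ with direction $v$ misses the projective closure of $W$. The projection along $v$ then maps $W$ onto an algebraic set that misses the image of $x$. So there is a polynomial $a$, invariant under the translations along $v$, with $a|_W=0$ and $a(x)\neq0$. For $t\in\C$ the shear $y\mapsto y+ta(y)v$ is an automorphism of $\C^d$ that fixes $W$ pointwise, so it preserves $\C^d\setminus W$.

By compactness there are finitely many such pairs $(a_i,v_i)$, $i=1,\ldots,n$, such that the vectors $a_i(x)v_i$ span $\R^d$ at each $x\in\alpha(\Bb)$. The composition of the $n$ shears is a polynomial map $S:\C^d\times\C^n\to\C^d$ with the following properties:
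\begin{itemize}
\item $S((\C^d\setminus W)\times\C^n)\subset\C^d\setminus W$ and $S(x,0)=x$.
\item $S(x,\cdot)$ is a submersion at $0$ for each $x\in\alpha(\Bb)$.
\end{itemize}
By the implicit function theorem there is a smooth map $\xi$, defined on a neighborhood of $\{(x,x):x\in\alpha(\Bb)\}$ in $\R^d\times\R^d$, such that $S(x,\xi(x,y))=y$.

Fix $x_0\in\Bb$ and put $\alpha_k(x):=\alpha(x_0+\frac kp(x-x_0))$ for $k=0,\ldots,p$. If $p$ is large, the map $\xi_k:=\xi(\alpha_k,\alpha_{k+1})$ is defined on $\Bb$ and $\alpha_{k+1}=S(\alpha_k,\xi_k)$. The statement holds for the constant map $\alpha_0$. If $\iota$ approximates $\alpha_k$ and omits $W$, and $\zeta$ is a polynomial approximation of $\xi_k$, then $S(\iota,\zeta)$ approximates $\alpha_{k+1}$ and omits $W$. By induction the statement holds for $\alpha_p=\alpha$.
\end{proof}

\subsection{Polynomial forms modulo a Nash function}

\begin{prop}\label{mod}
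Let $\Kk\subset\R^d$ be a semialgebraic convex body and $r\geq1$. Let $F:\Kk\to\R^m$ and $J:\Kk\to\R$ be Nash, with $J$ not identically zero. There are Nash embeddings $\varphi:\Kk\to\R^d$, arbitrarily $\Cont^r$ close to the inclusion, for which there are polynomial maps $P_k$ and Nash maps $H_k:\Kk\to\R^m$ such that
$$
P_k\circ\varphi=F+JH_k\quad\text{and}\quad H_k\to0\ \text{in the $\Cont^r$ topology.}
$$
\end{prop}
\begin{proof}
Choose $\Bb\subset\Omega$ as above such that $\Kk\subset\Int(\Bb)$ and $F,J$ are Nash on $\Omega$. Theorem \ref{am} gives $Y$ and $\sigma$ such that $F=\widehat F\circ\sigma$ and $J=\widehat J\circ\sigma$ with $\widehat F,\widehat J$ polynomial. Let $\phi$ and $\alpha$ be as in Lemma \ref{push}. Congruences modulo $J$ are taken componentwise in the ring of Nash functions on $\Kk$.

\noindent{\sc Step 1.} \emph{There are a polynomial $q$ without zeros in $\alpha(\Bb)$, a polynomial map $p$, polynomials $j_1,\ldots,j_n$, and Nash functions $e_1,\ldots,e_n$ without common zeros in $\Bb$ such that}
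\begin{equation}\label{cong}
(q\circ\alpha)F\equiv p\circ\alpha\pmod J\qquad\text{and}\qquad j_i\circ\alpha=Je_i.
\end{equation}

By Lemma \ref{push}(i) the map $\phi$ makes $A:=\R[Y]/(\widehat J)$ a finite module over $\R[\x]:=\R[\x_1,\ldots,\x_d]$. Let $j_1,\ldots,j_n$ generate the kernel $I$ of $\R[\x]\to A$. Write $j_i\circ\phi=\widehat J\,\widehat e_i$ in $\R[Y]$ and put $e_i:=\widehat e_i\circ\sigma$.

Let $a\in\sigma(\Bb)$ and $b:=\phi(a)$. By Lemma \ref{push}(ii) and (iii) we have $E\cap\phi^{-1}(b)\subset\{a\}$. We distinguish two cases.
\begin{itemize}
\item If $a\notin E$, the localization $A_b$ is zero. Hence some $j_i(b)$ is non-zero, and so is $\widehat e_i(a)$.
\item If $a\in E$, then $A_b$ is the local ring $\R[Y]_a/(\widehat J)$. As $\phi$ is a local diffeomorphism at the non-singular point $a$, it identifies the completions of $\R[\x]_b$ and $\R[Y]_a$ with a single power series ring $\mathcal O$. In particular, the maximal ideal of $b$ generates that of $A_b$. By Nakayama's lemma $\R[\x]_b/I_b\to A_b$ is an isomorphism. On completing we get $I\mathcal O=\widehat J\mathcal O$, so again some $\widehat e_i(a)$ is non-zero.
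\end{itemize}
In both cases $\R[\x]_b\to A_b$ is surjective. The cokernel of $\R[\x]\to A$ is therefore a finite module whose support misses $\alpha(\Bb)$. Let $q$ be the sum of the squares of a system of generators of its annihilator. Then $q$ has no zeros in $\alpha(\Bb)$, and the classes in $A$ of the components of $(q\circ\phi)\widehat F$ come from $\R[\x]$. This proves \eqref{cong}.

\noindent{\sc Step 2.} \emph{Removal of the denominator.}
Take a non-zero $j_i$ and remove from it all the irreducible factors that divide $q$. These factors have no zeros in $\alpha(\Bb)$. So we obtain a polynomial $j$, coprime to $q$, with $j\circ\alpha\equiv0\pmod J$.

The set $W:=\{q=j=0\}\subset\C^d$ has codimension $\geq2$ and misses $\alpha(\Bb)$. Let $\iota$ be a close approximation of $\alpha$ given by Lemma \ref{omit}. Then $\iota$ is an embedding of $\Bb$ and $\alpha(\Kk)\subset\iota(\Int(\Bb))$. The Nash embedding
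$$
\varphi:=(\iota|_\Bb)^{-1}\circ\alpha|_\Kk
$$
is as close to the inclusion as we wish, and $\iota\circ\varphi=\alpha$.

The polynomials $q\circ\iota$ and $j\circ\iota$ have no common complex zeros. By Hilbert's Nullstellensatz $\lambda\,(q\circ\iota)+\mu\,(j\circ\iota)=1$ for some $\lambda,\mu\in\R[\x]$. Composing with $\varphi$ we get $(\lambda\circ\varphi)(q\circ\alpha)\equiv1\pmod J$. By \eqref{cong} the polynomial map $P:=\lambda\,(p\circ\iota)$ satisfies
$$
F=P\circ\varphi+JG
$$
for some Nash map $G:\Kk\to\R^m$.

\noindent{\sc Step 3.} \emph{Making the remainder small.}
We have $G=\sum_ie_iG_i$, where $G_i:=e_iG/\sum_le_l^2$. Let $G_{ik}$ be polynomial maps that converge to $G_i\circ\varphi^{-1}$ in the $\Cont^r$ topology on $\varphi(\Kk)$, and define $P_k:=P+\sum_i(j_i\circ\iota)G_{ik}$. By \eqref{cong},
$$
P_k\circ\varphi=F+J\sum_ie_i(G_{ik}\circ\varphi-G_i),
$$
and the last sum tends to zero.
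\end{proof}

\subsection{Absorbing the remainder}

\begin{lem}[Tougeron, {\cite[Ch.III]{to}}]\label{toug}
Let $\Phi$ be a Nash map to $\R^m$ on a connected open neighborhood of a compact set $L\subset\R^n$. Let $\delta\not\equiv0$ be an $m\times m$ minor of its Jacobian matrix. There is a Nash map $\Gamma$, defined near $L\times\{0\}$ in $\R^n\times\R^m$, such that $\Gamma(x,0)=x$ and
$$
\Phi(\Gamma(x,w))=\Phi(x)+\delta(x)^2w.
$$
\end{lem}
\begin{proof}
By Cramer's rule there is an $n\times m$ Nash matrix $\Lambda$ such that $d_x\Phi\cdot\Lambda(x)$ is $\delta(x)$ times the identity. Taylor's formula gives
$$
\Phi(x+\delta(x)\Lambda(x)z)=\Phi(x)+\delta(x)^2(z+R(x,z)),
$$
where $R$ is Nash near $L\times\{0\}$ and has order $\geq2$ in $z$. The equation $z+R(x,z)=w$ has a Nash solution $z=\zeta(x,w)$ near $L\times\{0\}$ with $\zeta(x,0)=0$. Take $\Gamma(x,w):=x+\delta(x)\Lambda(x)\zeta(x,w)$.
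\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Choose a semialgebraic convex body $\Kk_1$ with $\Kk\subset\Int(\Kk_1)$ on which $F$ is still Nash.

(i) Let $\delta\not\equiv0$ be an $m\times m$ Jacobian minor of $F$. Apply Lemma \ref{toug} to $F$ on $\Kk_1$, and Proposition \ref{mod} to $F$ and $J:=\delta^2$ on $\Kk_1$. Call $\varphi_1$ the resulting embedding and put $\beta_k(x):=\Gamma(x,H_k(x))$. Then
$$
P_k\circ\varphi_1=F\circ\beta_k,
$$
and $\beta_k$ tends to the inclusion of $\Kk_1$ in the $\Cont^r$ topology. For large $k$ the map $\varphi:=\varphi_1\circ\beta_k^{-1}$ is a Nash embedding of $\Kk$ close to the inclusion, and $P_k\circ\varphi=F$.

(ii) As $\Kk_1$ is convex, $F$ lifts to a Nash map $\widetilde F$ into the unit sphere of $\R^{m+1}$. The map $\Phi(x,t):=t\widetilde F(x)$ has a Jacobian minor $\delta$ of order $m+1$ with $\delta(\cdot,1)\not\equiv0$. Apply Lemma \ref{toug} to $\Phi$ on $\Kk_1\times\{1\}$, and Proposition \ref{mod} to $\widetilde F$ and $J:=\delta(\cdot,1)^2$. With $(\beta_k(x),t_k(x)):=\Gamma((x,1),H_k(x))$ we obtain
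$$
P_k\circ\varphi_1=t_k\cdot(\widetilde F\circ\beta_k)\quad\text{and}\quad t_k\to1.
$$
For large $k$ the right hand side has no zeros, and we finish as in (i).
\end{proof}

\section{Convex parametrizations and applications}\label{s5}

\subsection{A common construction}
The next proposition combines Sections \ref{s3} and \ref{s4}.

\begin{prop}\label{core}
Let $\Ss\subset\R^m$ be a $d$-dimensional semialgebraic set, $M$ a connected $d$-dimensional Nash manifold, and $g:M\to\Ss$ a Nash map with dense image. Then there are:
\begin{itemize}
\item A semialgebraic strongly convex body $\Kk\subset\R^d$.
\item A Nash diffeomorphism $h$ from $\Int(\Kk)$ onto a dense open subset of $M$.
\item A Nash map $f:\Kk\to\PP^m$ that extends $g\circ h$ and satisfies $\Ss\subset f(\Kk)$.
\end{itemize}
If the Zariski closure $X$ of $\Ss$ is rational, $f$ can be chosen regular on $f^{-1}(\R^m)$. If $\Ss$ is bounded and $m=d$, it can be chosen polynomial.
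\end{prop}
\begin{proof}
Let $U\subset M$ be a dense Nash cell (Lemma \ref{dense}). View $g|_U$ as a map to the compact algebraic set $\PP^m$, so that it is bounded. Theorem \ref{cara} provides $\Kk$, $h$ and $f$. The compact set $f(\Kk)$ contains the dense subset $g(U)$ of $\Ss$, so it contains $\Ss$. In particular, $f$ has rank $d$ at some point.

By Lemma \ref{round}(ii) we may replace $(\Kk,h,f)$ by $(\varphi(\Kk),h\circ\varphi^{-1},f\circ\varphi^{-1})$ for any Nash embedding $\varphi$ that is $\Cont^2$ close to the inclusion. If $\Ss$ is bounded and $m=d$, then $f$ has values in $\R^d$, and Theorem \ref{poly}(i) makes it polynomial.

Suppose now that $\gamma:X\dashrightarrow\PP^d$ is birational. On a dense open set $\gamma\circ g=[G_0:\cdots:G_d]$ for some non-zero Nash functions $G_i$ on $M$. Stratify $M$ so that the order of vanishing of each $G_i$ is constant on the strata. Near a point of a $(d-1)$-dimensional stratum each $G_i$ is a unit times a power of a local equation of the stratum, so $\gamma\circ g$ extends there to a Nash map. The strata of dimension $\leq d-2$ do not disconnect $M$. After removing them, we may assume that $\gamma\circ g$ is Nash on $M$.

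Repeat the first construction with the map $(g,\gamma\circ g):M\to\PP^m\times\PP^d$. Then $\gamma\circ g\circ h$ also extends to a Nash map $F:\Kk\to\PP^d$, which has rank $d$ at some point. By Theorem \ref{poly}(ii) we may assume that $F=[P]$ with $P$ polynomial. Consequently, $f$ agrees on a dense open set with the rational map $\gamma^{-1}\circ[P]$.

Let $p/q$ be a component of this rational map, written in lowest terms, and let $x\in f^{-1}(\R^m)$. As $f$ is analytic at $x$, the polynomial $q$ divides $p$ in the ring of power series at $x$. By faithful flatness it divides $p$ in $\R[\x]_x$, so $q(x)\neq0$.
\end{proof}

\begin{cor}\label{bij}
If the map $g$ in Proposition \ref{core} is injective, there is a convex semialgebraic set $\Cc\subset\Kk$ such that $f|_\Cc:\Cc\to\Ss$ is a bijection.
\end{cor}
\begin{proof}
The map $f$ is injective on $\Int(\Kk)$ and sends it into $\Ss$. The remaining points of $\Ss$ lie in $f(\partial\Kk)$. Choose a semialgebraic section $s:\Ss\setminus f(\Int(\Kk))\to\partial\Kk$ of $f$, for instance the lexicographic minimum of each fiber. Let $\Cc$ be the union of $\Int(\Kk)$ and the image of $s$. It is convex by Lemma \ref{round}(i).
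\end{proof}

\subsection{Sets of full dimension}

\begin{proof}[Proof of Theorem \ref{main1}]
If (i) holds, Corollary \ref{bij} applies to the inclusion of $M:=\Int(\Ss)$. This gives (iii) and the last assertion. Clearly (iii) implies (ii).

Let $f:\Cc\to\Ss$ be as in (ii). Then $\dim(\Cc)=d$, so $\Int(\Cc)$ is connected and dense in $\Cc$. By invariance of domain $f(\Int(\Cc))$ is open in $\R^d$. It is also connected and dense in $\Ss$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{cara} to the inclusion $U\subset\PP^d$. We obtain a Nash map $f:\Kk\to\PP^d$ that restricts to a diffeomorphism $\Int(\Kk)\to U$. Its values lie in $\R^d$ if $U$ is bounded. Theorem \ref{poly} and Lemma \ref{round}(ii) finish the proof.
\end{proof}

\subsection{Convex uniformization and convex models}
We use the following consequence of \cite[Cor.1.10]{cf2}, obtained by restricting the uniformization constructed there to the interior of its source.

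\begin{thm}[Carbone--Fernando]\label{cf}
Let $\Ss$ be a $d$-dimensional semialgebraic set connected by analytic paths. There are a connected $d$-dimensional Nash manifold $M$ and a Nash map $g:M\to\Ss$ that has dense image and is injective on a dense open semialgebraic subset of $M$.
\end{thm}

In particular, such a set has pure dimension $d$ and irreducible Zariski closure.

\begin{proof}[Proof of Theorem \ref{unif}]
A Nash image of a convex set is connected by the images of the segments, which are analytic paths.

Conversely, apply Proposition \ref{core} to the map of Theorem \ref{cf} and put $\Cc:=f^{-1}(\Ss)\subset\Kk$. This set contains $\Int(\Kk)$, so it is convex by Lemma \ref{round}(i). The map $f|_\Cc:\Cc\to\Ss$ is surjective, and it is proper because $\Kk$ is compact. It is an injective immersion on a dense open semialgebraic set $V\subset\Int(\Kk)$. Let $\Rr$ be the closure in $\Ss$ of the union of $f(\Cc\setminus V)$ and the set of non-smooth points of $\Ss$. Then $\dim(\Rr)<d$ and (iii) holds.
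\end{proof}

\begin{proof}[Proof of Corollary \ref{models}]
The interior of a connected Nash manifold with corners is a connected Nash manifold, and it is dense. Apply Corollary \ref{bij} to its inclusion.
\end{proof}

\subsection{Bijective Nash images of convex sets}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) $\Rightarrow$ (ii). We have $\dim(\Cc)=d$ and $\dim(f^{-1}(\Tt))\leq d-2$. Let $x,y\in\Cc\setminus f^{-1}(\Tt)$. For $z\in\Cc$ the arc
$$
t\mapsto(1-t)^2x+2t(1-t)z+t^2y
$$
joins $x$ and $y$ inside $\Cc$. The points $z$ for which it meets $f^{-1}(\Tt)$ lie in a semialgebraic image of $(0,1)\times f^{-1}(\Tt)$, which has dimension $<d$. For any other $z\in\Cc$ the image of the arc under $f$ is an analytic path in $\Ss\setminus\Tt$.

(ii) $\Rightarrow$ (i). By Corollary \ref{bij} it suffices to find an injective Nash map with dense image from a connected $d$-dimensional Nash manifold to $\Ss$.

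\noindent{\sc Step 1.} \emph{Chambers and gates.}
Taking $\Tt=\varnothing$ we see that $\Ss$ has pure dimension $d$ and irreducible Zariski closure $X$. Let $\pi:X'\to X$ be a resolution of singularities \cite{hi}. Choose a proper algebraic subset $A\subset X$ that contains $\Sing(X)$ and such that $\Ss\setminus A$ is open and closed in $X\setminus A$. Then $\Ss\setminus A$ is dense in $\Ss$. We call the connected components of $\pi^{-1}(\Ss\setminus A)$ \emph{chambers}.

Stratify $\pi^{-1}(A)$ compatibly with $\pi^{-1}(\Ss)$ so that $\pi$ has constant rank on each stratum. Let $\Tt\subset A$ be the closure of the union of the images of the strata on which this rank is $\leq d-2$. Then $\dim(\Tt)\leq d-2$, the set $Z:=\pi^{-1}(A\setminus\Tt)$ is a smooth hypersurface, and $\pi|_Z$ is an immersion. A \emph{gate} is a point of $Z\cap\pi^{-1}(\Ss)$ at which both local sides of $Z$ lie in chambers. The gates that join two given chambers form an open subset of $Z$.

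\noindent{\sc Step 2.} \emph{Any two chambers are linked by a chain of gates.}
By (ii) there is an analytic path in $\Ss\setminus\Tt$ that joins the images of the two chambers. It meets $A$ at finitely many values of the parameter. Its lift to $X'$ is meromorphic, and it is bounded because $\pi$ is proper, so it is analytic. At each of those values the lift lies in $Z\cap\pi^{-1}(\Ss)$. There it either stays on one side of $Z$, and hence in the same chamber, or it passes through a gate.

\noindent{\sc Step 3.} \emph{Conclusion.}
Choose finitely many gates $y_1,\ldots,y_k$ that link all the chambers. As $\dim(Z)=d-1\geq1$ and $\pi|_Z$ is an immersion, we can move them slightly so that their images are pairwise distinct. Take small open semialgebraic neighborhoods $G_i\subset Z$ of the $y_i$ that consist of gates, on which $\pi$ is injective, and whose images are pairwise disjoint.

The union $M$ of the chambers and the sets $G_i$ is a connected open semialgebraic subset of $X'$. The restriction $\pi|_M:M\to\Ss$ is injective and has dense image.
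\end{proof}

\subsection{Sharpness}

\begin{remark}
(i) Balls and polytopes do not suffice in Theorem \ref{main1}. If $f:\Cc\to\{x^4+y^4\leq1\}$ is a regular bijection from a convex set $\Cc\subset\R^2$, then by invariance of domain the curve $x^4+y^4=1$ is covered by the image of $\Cc\cap\partial\Cc$. This curve has genus $3$, so $\partial\Cc$ is not a union of segments and circular arcs.

(ii) Boundedness cannot be dropped from the polynomial assertions of Theorems \ref{main1} and \ref{main2}. Consider the Nash cell $\{x>0,\ 1<xy<2\}$. A convex set that is mapped polynomially onto it is unbounded, so it contains a half-line. Along this half-line $x$ and $y$ are polynomials whose product is bounded and non-zero. Both are therefore constant, and the map is not injective.

(iii) A regular parametrization forces the Zariski closure of $\Ss$ to be unirational. We do not know whether `rational' can be weakened to `unirational' in Theorems \ref{main3} and \ref{unif}.
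\end{remark}

\begin{thebibliography}{BCR}

\bibitem[AK]{ak} S. Akbulut, H. King: On approximating submanifolds by algebraic sets and a solution to the Nash conjecture. \emph{Invent. Math.} 107 (1992), 87--98.

\bibitem[Ba]{ba} J. Banecki: Optimal embedding dimension in the Nash--Tognoli theorem. arXiv:2605.22928.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Springer, 1998.

\bibitem[BK]{bk} J. Bochnak, W. Kucharz: Local algebraicity of analytic sets. \emph{J. Reine Angew. Math.} 352 (1984), 1--14.

\bibitem[CF1]{cf1} A. Carbone, J.F. Fernando: Surjective Nash maps between semialgebraic sets. arXiv:2306.00401.

\bibitem[CF2]{cf2} A. Carbone, J.F. Fernando: Nash uniformization of chessboard sets by Nash manifolds with corners. arXiv:2306.08093.

\bibitem[CF3]{cf3} A. Carbone, J.F. Fernando: Applications of the Nash double of a Nash manifold with corners. arXiv:2601.18515.

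\bibitem[Fe]{fe} J.F. Fernando: On Nash images of Euclidean spaces. \emph{Adv. Math.} 331 (2018), 627--719.

\bibitem[FG]{fg} J.F. Fernando, J.M. Gamboa: Polynomial images of $\R^n$. \emph{J. Pure Appl. Algebra} 179 (2003), 241--254.

\bibitem[FU]{fu} J.F. Fernando, C. Ueno: On polynomial images of a closed ball. \emph{J. Math. Soc. Japan} 75 (2023), 679--733.

\bibitem[Fo]{fo} F. Forstneri\v c: Holomorphic flexibility properties of complex manifolds. \emph{Amer. J. Math.} 128 (2006), 239--270.

\bibitem[Gr]{gr} M. Gromov: Oka's principle for holomorphic sections of elliptic bundles. \emph{J. Amer. Math. Soc.} 2 (1989), 851--897.

\bibitem[Hi]{hi} H. Hironaka: Resolution of singularities of an algebraic variety over a field of characteristic zero I, II. \emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem[HM]{hm} M.W. Hirsch, B. Mazur: \emph{Smoothings of piecewise linear manifolds}. Princeton Univ. Press, 1974.

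\bibitem[Mu1]{mu1} J.R. Munkres: Obstructions to the smoothing of piecewise-differentiable homeomorphisms. \emph{Ann. of Math.} 72 (1960), 521--554.

\bibitem[Mu2]{mu2} J.R. Munkres: \emph{Elementary differential topology}. Princeton Univ. Press, 1966.

\bibitem[RS]{rs} C.P. Rourke, B.J. Sanderson: \emph{Introduction to piecewise-linear topology}. Springer, 1972.

\bibitem[Sh1]{sh1} M. Shiota: \emph{Nash manifolds}. Lecture Notes in Math. 1269, Springer, 1987.

\bibitem[Sh2]{sh2} M. Shiota: \emph{Geometry of subanalytic and semialgebraic sets}. Birkh\"auser, 1997.

\bibitem[Sh3]{sh3} M. Shiota: Equivalence of differentiable functions, rational functions and polynomials. \emph{Ann. Inst. Fourier} 32 (1982), 167--204.

\bibitem[SY]{sy} M. Shiota, M. Yokoi: Triangulations of subanalytic sets and locally subanalytic manifolds. \emph{Trans. Amer. Math. Soc.} 286 (1984), 727--750.

\bibitem[To]{to} J.-C. Tougeron: \emph{Id\'eaux de fonctions diff\'erentiables}. Springer, 1972.

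\bibitem[Va]{va} F.A. Valentine: \emph{Convex sets}. McGraw-Hill, 1964.

\bibitem[Wi]{wi} J. Winkelmann: On automorphisms of complements of analytic subsets in $\C^n$. \emph{Math. Z.} 204 (1990), 117--127.

\end{thebibliography}

\end{document}
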